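# A short proof of Ketterer's curvature-dimension theorem for warped products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketterer proved a curvature-dimension bound for warped products $B\times_f^N F$, where $B$ is an Alexandrov space with Riemannian interior and $F$ is a weighted Finsler manifold. We give a short proof of the full theorem that uses no Alexandrov geometry. The singular set is handled by one barrier function, $f\cos\theta$. On the regular set we parametrize the transport from an intermediate time, which reduces the theorem to a Riemannian computation along a single geodesic. The proof needs only a Ricci bound on the base.

## 1. Introduction

### The theorem

Distances are written $|ab|$. Fix $K,K_F\in\mathbb R$ and $N\ge1$, and assume the following.

* **(H1)** $B$ is a proper geodesic space and $\partial B$ is a closed subset. The complement $B^\circ$ is, locally isometrically, a smooth Riemannian manifold of dimension $d\ge1$ with $\mathrm{Ric}_B\ge(d-1)K$.
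* **(H2)** $f:B\to[0,\infty)$ is continuous, smooth on $B^\circ$, zero on $\partial B$, and not identically zero. It is $\mathcal FK$-concave: $\ddot f+Kf\le0$ in the barrier sense along unit-speed geodesics.
* **(H3)** $(F,\mathcal F,m_F)$ is a complete connected reversible Finsler manifold of dimension $n\ge 1$, without boundary and with a smooth positive measure. It satisfies $CD((N-1)K_F,N)$. If $N=1$ and $K_F>0$, then $\operatorname{diam}F\le\pi/\sqrt{K_F}$.
* **(H4)** If $\partial B=\emptyset$, then $K_F\ge Kf^2$. Otherwise $K_F\ge0$ and $|\nabla f|_o\le\sqrt{K_F}$ for all $o\in\partial B$. Here $|\nabla f|_o=\limsup_{q\to o}f(q)/|oq|$, which on an Alexandrov space is the usual norm of the gradient.

Give a Lipschitz curve $(\alpha,\beta)$ in $B\times F$ the length
$$\int\sqrt{|\dot\alpha|^2+f(\alpha)^2\mathcal F(\dot\beta)^2}.$$
Identifying points at distance zero gives the length space $C=B\times_f^NF$. Its measure is $m=f^N\mathrm{vol}_B\otimes m_F$, carried by the regular set $M=B^\circ\times F$.

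Put $\kappa=(N+d-1)K$. For $\nu>1$ and $\ell\ge0$, let $\sigma$ solve
$$\ddot\sigma+\frac{\kappa\ell^2}{\nu-1}\sigma=0,\qquad\sigma(0)=0,\quad\sigma(1)=1.$$
Set $\tau_\nu^{(t)}(\ell)=t^{1/\nu}\sigma(t)^{1-1/\nu}$, with value $+\infty$ if $\kappa\ell^2\ge(\nu-1)\pi^2$.

An *optimal dynamical plan* is a probability measure $\Pi$ on constant-speed minimizing geodesics $\gamma:[0,1]\to C$ whose endpoints form an optimal coupling for the squared distance. Write $e_t(\gamma)=\gamma_t$ and $\mu_t=(e_t)_*\Pi$.

**Theorem.** *Assume (H1)–(H4). Let $\Pi$ be any optimal dynamical plan between probability measures $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$ with finite second moments, and let $0<t<1$. Then $\mu_t=\rho_tm$ is absolutely continuous. For $\Pi$-a.e. $\gamma$ and all $\nu\ge N+d$, with $\ell=|\gamma_0\gamma_1|$,*
$$\rho_t(\gamma_t)^{-1/\nu}\ge\tau_\nu^{(1-t)}(\ell)\,\rho_0(\gamma_0)^{-1/\nu}+\tau_\nu^{(t)}(\ell)\,\rho_1(\gamma_1)^{-1/\nu}.\tag{1}$$
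*In particular, $B\times_f^NF$ satisfies $CD((N+d-1)K,N+d)$.*

The integral of (1) against $\Pi$ is the defining inequality of the $CD$ condition in [K13, St].

Ketterer's main theorem [K13, Theorem 1.1] is the $CD$ conclusion when $B$ is a complete $d$-dimensional Alexandrov space of curvature $\ge K$, with boundary $\partial B$ and Riemannian interior. Such a space is proper, and its interior has sectional curvature $\ge K$, so (H1) holds. The other hypotheses are his. The case $f\equiv0$ is vacuous, since then $m=0$.

### Previous results

Bacher and Sturm [BS] proved the $CD$ bound for Euclidean and spherical cones over Riemannian manifolds. Ketterer [K13] obtained the general theorem by combining their method with the work of Alexander and Bishop [AB] on warped products of Alexandrov spaces. His is the only proof I know at this generality.

Later results allow nonsmooth fibres but require a one-dimensional base. Ketterer proved the $RCD$ condition for cones over $RCD$ spaces [K15] and for warped products with compact $RCD$ fibre [K25]. These results exclude non-Riemannian Finsler fibres. Calisti, Ketterer and Sämann [CKS] allow essentially non-branching $CD$ fibres and obtain the weaker measure contraction property.

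### What is new

The theorem has two difficulties, and we simplify the treatment of both.

**Transport must avoid $\{f=0\}$.** In [K13] this rests on Alexander and Bishop's analysis of geodesics through the singular set, Perelman's doubling theorem, quasigeodesics and the gradient exponential map. It also uses Rajala's theorem that $CD$ implies measure contraction, and two results of Ohta on spaces of maximal diameter. We replace all of these by the observation that
$$f\cos\theta\ \text{ is $\mathcal FK$-concave on the strip }\ B^\circ\times_f(-\pi/2,\pi/2)\qquad(K_F=1).$$
This is a two-line computation, and the Hopf–Rinow theorem turns it into a shortcut around the singular set. The Alexandrov hypothesis on $B$, which [K13] notes is essential to its argument, is no longer needed.

**The Finsler structure on $M$ need not be $C^2$ in horizontal directions.** For this, [K13] proves an existence theorem for optimal maps, splits the plan in two, approximates each part, and then follows the proof of Ohta's theorem [Oh]. We parametrize by the time-$t$ position instead. The transport maps are then Lipschitz, and horizontal geodesics are handled by a density-point argument. No existence theorem for optimal maps and no approximation of plans is needed.

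The supporting techniques are classical and are credited where they occur. No lemma of [K13] or [AB] is assumed.

### Standard facts used

**(F1) Optimal transport** [V, Theorem 5.10 and its proof, Corollary 7.22]. In a proper geodesic space, optimal dynamical plans exist. The support $\Lambda$ of the endpoint coupling is cyclically monotone for the squared distance. There are functions $u_0>-\infty$ and $u_1<+\infty$ with $u_1(b)-u_0(a)\le|ab|^2/2$ everywhere and equality on $\Lambda$.

**(F2) The meaning of (H3)** [Oh, Theorem 1.2; St, Theorem 1.7, Corollaries 2.5 and 2.6]. For a Riemannian metric $g$ on an open subset of $F$, write $m_F=e^{-\Psi}\mathrm{vol}_g$ and
$$\mathrm{Ric}^g_N(v)=\mathrm{Ric}_g(v)+\nabla^2\Psi(v,v)-\frac{d\Psi(v)^2}{N-n}.$$
For $N=n$ the quotient is $0$ if $d\Psi(v)=0$, and $+\infty$ otherwise.

Hypothesis (H3) implies $N\ge n$, and $\operatorname{diam}F\le\pi/\sqrt{K_F}$ if $K_F>0$. It also gives the following bound. Let $V$ be a nonvanishing local vector field whose integral curves are geodesics, and let $g=g_V$ be the fibrewise Hessian of $\mathcal F^2/2$ at $V$. Then, for multiples $v$ of $V$,
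$$\mathrm{Ric}_N^g(v)\ge(N-1)K_F|v|_g^2.\tag{2}$$

**(F3) Riemannian warped products** [ON, Chapter 7]. A geodesic $\gamma=(\alpha,\beta)$ of $g_B+f^2g$ satisfies
$$\nabla_s\dot\alpha=f|\dot\beta|_g^2\nabla f,\qquad\nabla_s\dot\beta=-2(\dot f/f)\dot\beta,\tag{3}$$
and
$$\mathrm{Ric}(\dot\gamma)=\mathrm{Ric}_B(\dot\alpha)-\frac nf\nabla^2f(\dot\alpha,\dot\alpha)+\mathrm{Ric}_g(\dot\beta)-\big(f\Delta f+(n-1)|\nabla f|^2\big)|\dot\beta|_g^2.\tag{4}$$

**(F4) Whitney extension** [Ste, Chapter VI, Theorem 4]. Suppose that functions $u$ and $P$ on a compact set $Z\subset\mathbb R^k$ satisfy
$$|u(z')-u(z)-P(z)(z'-z)|\le c|z'-z|^2,\qquad|P(z')-P(z)|\le c|z'-z|.$$
Then $P=dU$ on $Z$ for some $U\in C^{1,1}(\mathbb R^k)$.

We also use Rademacher's theorem, Lebesgue's density theorem, the area formula, and textbook facts about geodesics and Jacobi fields.

## 2. The warping function

For Alexandrov bases the next lemma goes back to [AB, Proposition 3.1].

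**Lemma 1.**

1. *$f>0$ on $B^\circ$, and $B^\circ$ is convex and dense in $B$.*
2. *$|\nabla f|^2+Kf^2\le K_F$ on $B^\circ$.*
3. *If $\partial B\ne\emptyset$, then $K_F>0$.*

*Proof.* 1. A nonnegative function with $\ddot\phi+K\phi\le0$ that vanishes at an interior point of an interval vanishes identically. So a minimizing geodesic starting in $\{f>0\}$ stays in $\{f>0\}\subset B^\circ$, except possibly at its endpoint $q$. If $q\in B^\circ$, prolong it slightly as a Riemannian geodesic to see that $f(q)>0$. All three claims follow.

2\. Suppose the bound fails at $p$. Let $\alpha:[0,T)\to B^\circ$ be a maximal unit-speed Riemannian geodesic from $p$ such that $\phi=f\circ\alpha$ has $\dot\phi(0)=-|\nabla f|_p$. Put $E=\dot\phi^2+K\phi^2$. Then $E(0)>K_F$, and
$$\dot E=2\dot\phi\,(\ddot\phi+K\phi)\ge0\quad\text{as long as }\dot\phi\le0.$$

If $K>0$, then $\ddot\phi<0$. If $K\le0$, then $K\phi^2\le K_F$ in both cases of (H4), so $\dot\phi^2\ge E(0)-K_F>0$ as long as $\dot\phi\le0$. Either way $\dot\phi\le0$ throughout, and $\dot\phi$ is eventually below a negative constant. Since $\phi>0$, this forces $T<\infty$.

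Hence $\alpha(s)$ converges to a point $o\in\partial B$ as $s\to T$. We have $\phi(s)\to0$, $\liminf\dot\phi(s)^2\ge E(0)$, and $|o\,\alpha(s)|\le T-s$. Thus $|\nabla f|_o^2\ge E(0)>K_F$, contradicting (H4).

3\. If $K_F=0$, part 2 bounds $|\nabla\log f|$. Then $f$ cannot tend to $0$ along a geodesic from $B^\circ$ to $\partial B$. ∎

Consequently either $F$ is compact, or $\partial B=\emptyset$ and $f$ has a positive lower bound on each ball. In both cases a bounded subset of $C$ lies in the continuous image of a compact subset of $B\times F$. So $C$ is a proper length space, hence geodesic, and (F1) applies. From now on fix $\Pi$ as in the theorem, and $\Lambda,u_0,u_1$ as in (F1).

## 3. Transport avoids the singular set

The following lemma is a variant of the convexity criteria in [G74, BGS]. The metric in its proof is Gordon's [G73].

**Lemma 2.** *Let $(S,g)$ be a connected Riemannian manifold and $\psi$ a smooth function with $\nabla^2\psi\le cg$, where $c\ge0$. Suppose that every bounded set on which $\psi$ is bounded below is relatively compact. Then any two points $a,b\in S$ are joined by a minimizing geodesic.*

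*Proof.* For $0<\varepsilon\le1$ the metric $g_\varepsilon=g+\varepsilon\,d\psi^2$ is complete, because its bounded sets are relatively compact. By Hopf–Rinow it has a minimizing geodesic $\gamma_\varepsilon:[0,1]\to S$ from $a$ to $b$. Its $g_\varepsilon$-speed $\ell_\varepsilon$ decreases to the $g$-distance $|ab|$ as $\varepsilon\downarrow0$.

With $\phi=\psi\circ\gamma_\varepsilon$, the Euler–Lagrange equation is $\nabla_s\dot\gamma_\varepsilon=-\varepsilon\ddot\phi\,\nabla\psi$. Therefore
$$(1+\varepsilon|\nabla\psi|^2)\,\ddot\phi=\nabla^2\psi(\dot\gamma_\varepsilon,\dot\gamma_\varepsilon)\le c\ell_1^2.$$
So $\ddot\phi\le c\ell_1^2$, and $\phi\ge\min(\psi(a),\psi(b))-c\ell_1^2/8$. All the $\gamma_\varepsilon$ thus lie in one compact set. A subsequence converges to an $|ab|$-Lipschitz curve from $a$ to $b$. ∎

If $\partial B=\emptyset$, then $C=M$ and there is nothing to avoid. For the rest of this section let $\partial B\ne\emptyset$. Replacing $(f,\mathcal F)$ by $(f/\sqrt{K_F},\sqrt{K_F}\,\mathcal F)$ does not change the metric of $C$. So we may assume
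$$|\nabla f|^2+Kf^2\le1,\qquad\operatorname{diam}F\le\pi.$$

Put $D(p,q)=\inf_{o\in\partial B}(|po|+|oq|)$. The fibre over $o\in\partial B$ is a single point of $C$, at distance $|po|$ from $(p,x)$. Hence
$$|(p,x)(q,y)|\le D(p,q),\tag{5}$$
with equality if some minimizing geodesic between these points leaves $M$.

**Lemma 3.** *If $p,q\in B^\circ$ and $|xy|<\pi$, then (5) is strict.*

*Proof.* On the strip $S=B^\circ\times(-\pi/2,\pi/2)$ with metric $g=g_B+f^2d\theta^2$, let $w=f\cos\theta$. Along a geodesic $\gamma=(\alpha,\theta)$, equations (3) give
$$\begin{aligned}\ddot w&=(\ddot f-f\dot\theta^2)\cos\theta-(2\dot f\dot\theta+f\ddot\theta)\sin\theta\\&=\big(\nabla^2f(\dot\alpha,\dot\alpha)+f\dot\theta^2(|\nabla f|^2-1)\big)\cos\theta\ \le\ -Kw|\dot\gamma|^2.\end{aligned}$$
So $\nabla^2\log w\le|K|g$. For $\delta>0$, the part of $\{w\ge\delta\}$ over a closed ball of $B$ is compact. Thus Lemma 2 applies with $\psi=\log w$.

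Choose $\omega$ with $|xy|<\omega<\pi$. Let $(\alpha,\theta)$ be a minimizing geodesic of $S$ from $(p,-\omega/2)$ to $(q,\omega/2)$. Compare it with a path that runs horizontally to a point $o'\in B^\circ$, then vertically, then horizontally to $q$. This bounds its length by $|po'|+\omega f(o')+|o'q|$. Letting $o'$ tend to any point of $\partial B$ shows that its length is at most $D(p,q)$.

By (3), $f^2\dot\theta$ is constant, so $\dot\theta>0$. Let $\beta$ traverse a minimizing geodesic from $x$ to $y$ with speed $(|xy|/\omega)\dot\theta<\dot\theta$. Then $(\alpha,\beta)$ joins $(p,x)$ to $(q,y)$ and is strictly shorter than $(\alpha,\theta)$. ∎

The next step is the exchange argument of [BS], also used in [K13].

**Proposition 4.** *$\Pi$-almost every geodesic lies in $M$.*

*Proof.* Almost every geodesic has both endpoints in $M$. Let $\Sigma$ be the set of pairs in $\Lambda\cap(M\times M)$ with equality in (5). It is $\sigma$-compact, so its first projection $X\subset M$ is Borel. Since $\mu_0\ll m$, it suffices to show $m(X)=0$.

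Take two pairs $((p,x),(q,y))$ and $((p,x'),(q',y'))$ in $\Sigma$ with the same $p$. Cyclical monotonicity gives
$$D(p,q)^2+D(p,q')^2\le|(p,x')(q,y)|^2+|(p,x)(q',y')|^2.$$
By (5), this forces $|(p,x')(q,y)|=D(p,q)$. Lemma 3 then gives $|x'y|=\pi$.

Keeping the first pair fixed, we see that the slice of $X$ over $p$ lies in $\exp_y\{v:\mathcal F(v)=\pi\}$. This is a smooth image of an $(n-1)$-manifold, so it is $m_F$-null. Fubini's theorem gives $m(X)=0$. ∎

## 4. A Riemannian computation along one geodesic

The next lemma combines Ketterer's weighted form of (4), which we rederive, with the standard Jacobian estimate of [CMS, St].

**Lemma 5.** *Let $g$ be a Riemannian metric on an open subset of $F$, and let $\hat g=g_B+f^2g$. Let $\gamma=(\alpha,\beta):(0,1)\to M$ be a $\hat g$-geodesic of speed $\ell$ such that (2) holds for $v=\dot\beta_s$ at all times $s$.*

*Let $U$ be a $C^1$ function near $z=\gamma_t$ with $\hat\nabla U(z)=\dot\gamma_t$. Suppose $dU$ is differentiable at $z$ with symmetric derivative. Let $J_s$ be the Jacobian at $z$, with respect to $m$, of*
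$$\hat T_s=\widehat{\exp}\big((s-t)\hat\nabla U\big).$$
*If $J$ extends to a positive continuous function on $[0,1]$, then for all $\nu\ge N+d$,*
$$1\ge\tau_\nu^{(1-t)}(\ell)J_0^{1/\nu}+\tau_\nu^{(t)}(\ell)J_1^{1/\nu}.\tag{6}$$

*Proof.* We have $m=e^{-W}\mathrm{vol}_{\hat g}$ with $W=\Psi-(N-n)\log f$. Along $\gamma$ put $a=\dot f/f$ and $b=d\Psi(\dot\beta)$, so that $\dot W=b-(N-n)a$. If $N=n$, then (2) forces $\dot W=b=0$, and quotients by $N-n$ below are read as $0$. By (3),
$$\dot a=\frac{\nabla^2f(\dot\alpha,\dot\alpha)}f+|\nabla f|^2|\dot\beta|_g^2-a^2,\qquad\dot b=\nabla^2\Psi(\dot\beta,\dot\beta)-2ab.$$
The terms in $a^2$ and $ab$ cancel in $\ddot W-\dot W^2/(N-n)$. Adding (4), we get
$$\begin{aligned}\mathrm{Ric}(\dot\gamma)+\ddot W-\frac{\dot W^2}{N-n}={}&\mathrm{Ric}_B(\dot\alpha)-\frac Nf\nabla^2f(\dot\alpha,\dot\alpha)+\mathrm{Ric}_N^g(\dot\beta)\\&-\big(f\Delta f+(N-1)|\nabla f|^2\big)|\dot\beta|_g^2\\\ge{}&\kappa\big(|\dot\alpha|^2+f^2|\dot\beta|_g^2\big)=\kappa\ell^2.\end{aligned}\tag{7}$$
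The inequality uses (H1), $\nabla^2f\le-Kfg_B$, (2), and part 2 of Lemma 1.

Choose a parallel orthonormal frame in which $\dot\gamma=(\ell,0,\dots,0)$. The matrix $A_s$ of $d\hat T_s(z)$ solves the Jacobi equation $\ddot A+RA=0$ with $A_t=I$ and $\dot A_t=\hat\nabla^2U(z)$. It is invertible because $J>0$. The matrix $Q=\dot AA^{-1}$ solves $\dot Q+Q^2+R=0$. It is symmetric at time $t$, hence at all times.

Put $\lambda_s=\exp\int_t^sQ_{11}$ and $\phi=\log(J/\lambda)$. Since $R_{11}=0$,
$$\ddot\lambda/\lambda=Q_{11}^2-(Q^2)_{11}\le0.$$
Since $J_s=e^{W(z)-W(\gamma_s)}\det A_s$, we have $\dot\phi=\sum_{j=2}^{d+n}Q_{jj}-\dot W$. By (7) and Cauchy–Schwarz,
$$\ddot\phi\le-\sum_{j=2}^{d+n}Q_{jj}^2-\frac{\dot W^2}{N-n}-\kappa\ell^2\le-\frac{\dot\phi^2}{\nu-1}-\kappa\ell^2.$$
Thus $Y=e^{\phi/(\nu-1)}$ satisfies $\ddot Y+\frac{\kappa\ell^2}{\nu-1}Y\le0$.

The functions $\log\lambda$ and $\phi$ have second derivatives bounded above, so they have limits in $[-\infty,\infty)$ at $0$ and $1$. These limits are finite because the sum of the two functions is $\log J$. Concavity and Sturm comparison now give $\kappa\ell^2<(\nu-1)\pi^2$ and
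$$\lambda_t\ge(1-t)\lambda_0+t\lambda_1,\qquad Y_t\ge\sigma(1-t)Y_0+\sigma(t)Y_1.$$
Since $J=\lambda Y^{\nu-1}$ and $J_t=1$, Hölder's inequality gives (6). ∎

## 5. Transport in the regular set

Let $h(x,\zeta)=\frac12\mathcal F^*(x,\zeta)^2$, where $\mathcal F^*$ is the dual norm. The Lagrangian and Hamiltonian of $M$ are
$$L=\tfrac12|\dot\alpha|^2+\tfrac12f^2\mathcal F(\dot\beta)^2,\qquad H(p,x;\eta,\zeta)=\tfrac12|\eta|^2+f(p)^{-2}h(x,\zeta).$$
Both are locally $C^{1,1}$, because $\mathcal F^2$ and $h$ are 2-homogeneous and smooth off the zero section. So $H$ has a locally Lipschitz local flow $\Phi_s$ on $T^*M$. This flow preserves $\{\zeta=0\}$ and is smooth on $\{\zeta\ne0\}$.

A constant-speed minimizing geodesic $\gamma$ that lies in $M$ minimizes the action $\int L$. By the integrated Euler–Lagrange equation, its momentum $P_s(\gamma)=\partial_{\dot z}L(\gamma_s,\dot\gamma_s)$ has a Lipschitz representative with $\dot P=\partial_zL$. By the Legendre transform, $P_s(\gamma)=\Phi_{s-t}P_t(\gamma)$.

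Let $\Gamma$ be the set of geodesics in $\operatorname{supp}\Pi$ that lie in $M$. It is locally compact and separable, and $\Pi(\Gamma)=1$ by Proposition 4. The next lemma is the classical regularity of transport at intermediate times, which goes back to Mather; compare [BB] and [V, Chapter 8].

**Lemma 6.** *Let $0<t<1$. The map $e_t$ is injective on $\Gamma$. Each element of $\Gamma$ has a compact neighbourhood $\Gamma'\subset\Gamma$ on which $P_t(\gamma)=dU(\gamma_t)$, for some $C^{1,1}$ function $U$ on a chart of $M$.*

*Proof.* Put $u(z)=\inf_a\big(u_0(a)+|az|^2/(2t)\big)$. For $\gamma\in\Gamma$, (F1) and the inequality $|ab|^2\le|az|^2/t+|zb|^2/(1-t)$ give
$$u_1(\gamma_1)-\frac{|z\gamma_1|^2}{2(1-t)}\le u(z)\le u_0(\gamma_0)+\frac{|\gamma_0z|^2}{2t},\tag{8}$$
with equality throughout at $z=\gamma_t$.

Given an element of $\Gamma$, choose a chart onto $\mathbb R^{d+n}$ centred at its time-$t$ position. Choose a small $\delta>0$ and a compact neighbourhood $\Gamma'$ such that $\gamma([t-\delta,t+\delta])$ lies in the unit ball for all $\gamma\in\Gamma'$. Let $\chi$ be the tent function on $[t-\delta,t+\delta]$ with $\chi(t)=1$.

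For $|\xi|\le4$, replace $\gamma$ by $\gamma+\chi\xi$. Since $L$ is locally $C^{1,1}$ and $\dot P=\partial_zL$, the actions on $[0,t]$ and $[t,1]$ change by $P_t(\gamma)\xi+O(|\xi|^2)$ and $-P_t(\gamma)\xi+O(|\xi|^2)$, uniformly on $\Gamma'$. These actions bound from above the two distance terms in (8) at $z=\gamma_t+\xi$, with equality for $\xi=0$. Hence
$$|u(\gamma_t+\xi)-u(\gamma_t)-P_t(\gamma)\xi|\le c|\xi|^2\qquad(\gamma\in\Gamma',\ |\xi|\le4).\tag{9}$$
In particular $P_t(\gamma)=du(\gamma_t)$ for every $\gamma\in\Gamma$, so $\gamma_t$ determines $\gamma$.

Let $z,z'\in e_t(\Gamma')$ and $|\xi|=|z'-z|$. Apply (9) to the three pairs of points $(z,z')$, $(z',z'+\xi)$ and $(z,z'+\xi)$. This gives $|(du(z')-du(z))\xi|\le6c|\xi|^2$. So $du$ is Lipschitz on $e_t(\Gamma')$, and (F4) provides $U$. ∎

Fix $t$, $\Gamma'$ and $U$ as in Lemma 6, and put $Z=e_t(\Gamma')$. With $\mathrm{pr}:T^*M\to M$ the projection, the maps
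$$T_s=\mathrm{pr}\circ\Phi_{s-t}\circ dU\qquad(0\le s\le1)$$
are defined and locally Lipschitz near $Z$. They satisfy $T_s(\gamma_t)=\gamma_s$ for $\gamma\in\Gamma'$. Let $J_s\ge0$ be the Jacobian of $T_s$ with respect to $m$.

**Lemma 7.** *For $m$-a.e. $z=\gamma_t\in Z$ with $J_0(z)J_1(z)>0$, inequality (6) holds with $\ell=|\gamma_0\gamma_1|$.*

*Proof.* Let $Z_0\subset Z$ be the set where the $F$-component $\zeta$ of $dU$ vanishes. Discarding a null set, we may assume that:

* $dU$ is differentiable at $z$ with symmetric derivative;
* $z$ is a density point of $Z$, and also of $Z_0$ if $z\in Z_0$.

Write $\gamma=(\alpha,\beta)$. We find a Riemannian metric $g$ as in Lemma 5 with $dT_s(z)=d\hat T_s(z)$. Let $\hat H=\frac12|\eta|^2+\frac12f^{-2}|\zeta|_g^2$ denote the Hamiltonian of $\hat g$, and $\hat\Phi$ its flow. Then $\hat T_s=\mathrm{pr}\circ\hat\Phi_{s-t}\circ dU$.

*Case $z\in Z_0$.* Take any $g$. The flows $\Phi$ and $\hat\Phi$ coincide on $\{\zeta=0\}$. So $\gamma$ is a $\hat g$-geodesic of speed $\ell$ with $\dot\beta=0$, and (2) is trivial. The Lipschitz maps $T_s$ and $\hat T_s$ agree on $Z_0$, which has density one at $z$. They therefore differ by $o(|z'-z|)$ at nearby points $z'$. Thus $dT_s(z)$ exists and equals $d\hat T_s(z)$ for all $s\in[0,1]$.

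*Case $z\notin Z_0$.* Here $\zeta\ne0$ along the whole orbit, so $\Phi$ is smooth near it and $dT_s(z)$ exists for all $s\in[0,1]$. By Hamilton's equations, $\beta$ is a regularly reparametrized geodesic of $F$. It is minimizing, since a shorter curve run at proportionally smaller speed would shorten $\gamma$. So $r(x)=|\beta_0x|$ is smooth near $\beta((0,1))$. Take the usual osculating metric $g=g_{\nabla r}$ there. By (F2), inequality (2) holds for $v=\dot\beta$.

The dual metric of $g$ is $\partial_\zeta^2h(x,dr_x)$. By Euler's identities for the 2-homogeneous function $h(x,\cdot)$, its second-order Taylor polynomial at any positive multiple $c\,dr_x$ is exactly $\frac12|\zeta|_g^2$. Hence, locally uniformly,
$$H-\hat H=O(|\zeta-c\,dr_x|^3).$$
Along our orbit, $\zeta$ is a positive multiple of $dr$. So $H$ and $\hat H$ have the same derivatives up to order two at each of its points with $0<s<1$. The two flows therefore share this orbit and their linearization along it. Thus $\gamma$ is a $\hat g$-geodesic of speed $\ell$, and $dT_s(z)=d\hat T_s(z)$ for $0<s<1$.

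In both cases $s\mapsto J_s(z)$ is continuous on $[0,1]$. It remains to check that it is positive for $0<s<1$. Lemma 6, applied at time $s$, shows that $\gamma'_t$ is a Lipschitz function of $\gamma'_s$ for $\gamma'\in\Gamma$ near $\gamma$. Since $e_t:\Gamma'\to Z$ is a homeomorphism, we get, in charts,
$$|z'-z|\le c\,|T_s(z')-T_s(z)|\qquad\text{for }z'\in Z\text{ near }z.$$
As $z$ is a density point of $Z$, the differential $dT_s(z)$ is injective. So $J_s(z)>0$, and Lemma 5 applies. ∎

**Proof of the Theorem.** Let $E\subset Z$ be Borel and $i\in\{0,1\}$. Since $e_t$ is injective on $\Gamma$, every $\gamma\in\Gamma$ with $\gamma_t\in E$ belongs to $\Gamma'$, and so has $\gamma_i\in T_i(E)$. By the area formula,
$$\mu_t(E)\le\mu_i(T_i(E))\le\int_E(\rho_i\circ T_i)\,J_i\,dm.$$
Countably many sets $\Gamma'$ cover $\Gamma$, so $\mu_t=\rho_tm$ is absolutely continuous. Moreover, for $\Pi$-a.e. $\gamma\in\Gamma'$,
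$$0<\rho_t(\gamma_t)\le\rho_i(\gamma_i)\,J_i(\gamma_t)\qquad(i=0,1).$$
In particular $J_0J_1>0$ at $\gamma_t$, so Lemma 7 gives (6). Substituting $J_i(\gamma_t)\ge\rho_t(\gamma_t)/\rho_i(\gamma_i)$ into (6) gives (1). ∎

**Remark.** Hypothesis (H1) is strictly weaker than the Alexandrov hypothesis of [K13]. Take a manifold with $\mathrm{Ric}\ge0$ and a point $p_0$ at which some sectional curvature is negative. Let $B$ be a closed ball about $p_0$ of sufficiently small radius $a$, and let $f(p)=(a^2-|p_0p|^2)/(2a)$. Then (H1), (H2) and (H4) hold with $K=0$ and $K_F=1$, although $B$ does not have nonnegative Alexandrov curvature.

## References

[AB] S. B. Alexander, R. L. Bishop, *Curvature bounds for warped products of metric spaces*, Geom. Funct. Anal. 14 (2004), 1143–1181.

[BB] P. Bernard, B. Buffoni, *Optimal mass transportation and Mather theory*, J. Eur. Math. Soc. 9 (2007), 85–121.

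[BGS] R. Bartolo, A. Germinario, M. Sánchez, *Convexity of domains of Riemannian manifolds*, Ann. Global Anal. Geom. 21 (2002); arXiv:math/0004075.

[BS] K. Bacher, K.-T. Sturm, *Ricci bounds for Euclidean and spherical cones*, in: Singular Phenomena and Scaling in Mathematical Models, Springer, 2014, 3–23.

[CKS] M. Calisti, C. Ketterer, C. Sämann, *Generalized cones admitting a curvature-dimension condition*, arXiv:2506.02723.

[CMS] D. Cordero-Erausquin, R. J. McCann, M. Schmuckenschläger, *A Riemannian interpolation inequality à la Borell, Brascamp and Lieb*, Invent. Math. 146 (2001), 219–257.

[G73] W. B. Gordon, *An analytical criterion for the completeness of Riemannian manifolds*, Proc. Amer. Math. Soc. 37 (1973), 221–225.

[G74] W. B. Gordon, *The existence of geodesics joining two given points*, J. Differential Geom. 9 (1974), 443–450.

[K13] C. Ketterer, *Ricci curvature bounds for warped products*, J. Funct. Anal. 265 (2013), 266–299; arXiv:1209.1325.

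[K15] C. Ketterer, *Cones over metric measure spaces and the maximal diameter theorem*, J. Math. Pures Appl. 103 (2015), 1228–1275.

[K25] C. Ketterer, *Warped products over one-dimensional base spaces and the RCD condition*, arXiv:2506.10809.

[Oh] S. Ohta, *Finsler interpolation inequalities*, Calc. Var. Partial Differential Equations 36 (2009), 211–249.

[ON] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press, 1983.

[St] K.-T. Sturm, *On the geometry of metric measure spaces. II*, Acta Math. 196 (2006), 133–177.

[Ste] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
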